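# Sharp maximal inequalities for wavelet-type systems without smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamont and Karagulyan proved that the maximum of $n$ bounded multiplier operators of a wavelet-type orthonormal system has $L^p$ norm $O_p(\sqrt{\log n})$. They assume decay, mean zero and Hölder regularity. We show that for complete systems decay alone suffices. For incomplete systems, decay and a square-Dini condition suffice, and the square-Dini condition is the exact threshold. For projections we replace $\log n$ by the Littlestone dimension $d$ of the family of index sets, so the family may be infinite. The resulting constant is $\frac{p}{p-1}\sqrt{p(p+d)}$, which is sharp jointly in $p$ and $d$. We also prove the weak type $(1,1)$ endpoint.

## 1. Introduction

All functions are real and $p'=p/(p-1)$. Let $\Phi=(\phi_j)_{j\in\mathbb N}$ be an orthonormal system of bounded functions on $[0,1)$. For a family $\mathcal G$ of subsets of $\mathbb N$, put
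$$P_Gf=\sum_{j\in G}\langle f,\phi_j\rangle\phi_j,\qquad P^*_{\mathcal G}f=\sup_{G\in\mathcal G}|P_Gf|.$$
Let $\mathcal A^p_n(\Phi)$ be the best constant $A$ in
$$\Big\|\max_{1\le i\le n}\Big|\sum_j\lambda_{ij}\langle f,\phi_j\rangle\phi_j\Big|\Big\|_p\le A\|f\|_p,$$
taken over finitely supported arrays with $|\lambda_{ij}|\le1$. Let $\mathcal A^p_{n,\rm mon}(\Phi)$ be the best constant when the rows are the indicators of an increasing chain of sets. Every orthonormal system has $\mathcal A_n^2\le\sqrt n$ and, by the Menshov–Rademacher theorem, $\mathcal A^2_{n,\rm mon}\le C\log(n+1)$.

### Previous results

Kamont and Karagulyan [KK] proved
$$\mathcal A_n^p(\Phi)\le C_p\sqrt{\log(n+1)},\qquad 1<p<\infty,\tag{1}$$
for systems with mean zero, the decay (2) below, and a Hölder estimate with the same decay. For complete systems the order in $n$ is sharp. This extended Karagulyan's results for the Haar and Franklin systems [K1, K2]. As in the work of Grafakos, Honzík and Seeger on Fourier multipliers [GHS], the proof rests on the Chang–Wilson–Wolff inequality [CWW].

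The bound $C_p\sqrt{\log(n+1)}$ has since been proved for certain Calderón–Zygmund operators [KLN] and for martingale transforms [KKN]. Karagulyan and Melkumyan [KM] treat sums of $n$ individual wavelets without smoothness. Their estimates concern absolute values and do not cover $n$ polynomials of arbitrary length.

For wavelet bases on $\mathbb R$, unconditionality (the case $n=1$) is known under decay assumptions alone [G, W]. To my knowledge, (1) under the hypotheses of [KK] has remained the best maximal inequality for general wavelet-type systems.

### New results

Distances are taken modulo $1$. Let $\mathcal D_m$ be the set of dyadic intervals of length $2^{-m}$, and let $J_m(x)\in\mathcal D_m$ contain $x$.

Call $\Phi$ **localized** if there are $K\ge1$, $0<\delta<1$ and intervals $I_j\in\mathcal D_{\nu_j}$, with each dyadic interval used at most $K$ times, such that
$$|\phi_j|\le K|I_j|^{-1/2}\xi_j,\qquad \xi_j(x)=\big(1+2^{\nu_j}\operatorname{dist}(J_{\nu_j}(x),I_j)\big)^{-1-\delta}.\tag{2}$$
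The function $\xi_j$ is comparable to $(1+\operatorname{dist}(x,I_j)/|I_j|)^{-1-\delta}$ and is constant on each interval of $\mathcal D_{\nu_j}$.

The **Littlestone dimension** [L] is defined recursively. We set $\operatorname{Ldim}\emptyset=-1$, and $\operatorname{Ldim}\mathcal G\ge0$ for nonempty $\mathcal G$. For $r\ge0$, $\operatorname{Ldim}\mathcal G\ge r+1$ means that, for some $j$, both $\{G\in\mathcal G:j\in G\}$ and $\{G\in\mathcal G:j\notin G\}$ have dimension at least $r$. Induction gives three facts:

- $\operatorname{Ldim}\mathcal G\le\log_2|\mathcal G|$.
- A chain of $n$ distinct sets has dimension $\lfloor\log_2n\rfloor$.
- The zero sets of the members of a $d$-dimensional space of sequences form a family of dimension at most $d$.

**Theorem A.** *Let $\Phi$ be a localized orthonormal system satisfying at least one of the following conditions.*

*(a) $\Phi$ is complete in $L^2$.*

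*(b) There are $\omega_k\ge0$ with $\sum_{k\ge1}\omega_k^2\le K$ such that $\operatorname{osc}_J\phi_j\le\omega_k|I_j|^{-1/2}\xi_j(x)$ whenever $k\ge1$ and $x\in J\in\mathcal D_{\nu_j+k}$.*

*Let $d\ge1$ be an integer and let $\mathcal G$ be a nonempty countable family with $\operatorname{Ldim}\mathcal G\le d$. Then*
$$\|P^*_{\mathcal G}f\|_p\le C\,p'\sqrt{p(p+d)}\,\|f\|_p\qquad(1<p<\infty),\tag{3}$$
$$|\{P^*_{\mathcal G}f>t\}|\le C\sqrt d\,\|f\|_1/t\qquad(t>0).\tag{4}$$
*Consequently,*
$$\mathcal A^p_n(\Phi)\le C\,p'\sqrt{p(p+\log n)}.\tag{5}$$
*The constant $C$ depends only on $K$ and $\delta$.*

No mean-zero condition is imposed, and in case (a) no regularity is imposed either. The systems of [KK] satisfy (b) with $\omega_k=C2^{-\alpha k}$, so (5) contains (1).

Inequality (3) also goes beyond (1) for smooth wavelets. For example, attach an arbitrary point $z_j\in\mathbb R^2$ to each index. Then the supremum of $|P_{\{j:z_j\in\ell\}}f|$ over all lines $\ell$ is bounded on $L^p$.

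**Corollary.** *Under the hypotheses of Theorem A, $\log n$ is an almost everywhere convergence Weyl multiplier for every sequence $(h_k)$ of $L^2$-normalized non-overlapping $\Phi$-polynomials.*

The next theorem shows that the Littlestone dimension is the right parameter for every family. For a sequence $B=(B_i)$ of disjoint finite, possibly empty, subsets of $\mathbb N$, put $\mathcal G[B]=\{\bigcup_{i\in G}B_i:G\in\mathcal G\}$. This corresponds to replacing $\Phi$ by non-overlapping polynomials. By the definition, $\operatorname{Ldim}\mathcal G[B]\le\operatorname{Ldim}\mathcal G$.

**Theorem B.** *Let $\Phi$ be complete and localized. For every countable $\mathcal G$ with $1\le d=\operatorname{Ldim}\mathcal G<\infty$ and every $1<p<\infty$,*
$$\sup_B\|P^*_{\mathcal G[B]}\|_{L^p\to L^p}\asymp p'\sqrt{p(p+d)}.$$
*In particular, $\mathcal A^p_{n,\rm mon}(\Phi)\asymp\mathcal A_n^p(\Phi)\asymp p'\sqrt{p(p+\log n)}$ for $n\ge2$. The implied constants depend only on $K$ and $\delta$.*

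If the Hölder modulus $s^\alpha$ of [KK] is replaced by a modulus $\omega(s)$, then (b) holds as soon as $\int_0^1\omega(s)^2\,ds/s<\infty$. When this integral diverges, the system can be as bad as an arbitrary orthonormal system.

**Theorem C.** *Let $\omega$ be concave and nondecreasing on $[0,\infty)$, with $\omega(0)=0$, $\omega(1)=1$ and $\int_0^1\omega(s)^2\,ds/s=\infty$. There is a localized orthonormal system in which each $\phi_j$ has mean zero, vanishes outside $I_j$, and satisfies*
$$|\phi_j(x)-\phi_j(y)|\le C|I_j|^{-1/2}\omega(|x-y|/|I_j|),$$
*but $\mathcal A_n^2(\Phi)\ge c\sqrt n$ and $\mathcal A^2_{n,\rm mon}(\Phi)\ge c\log n$ for all $n$, with an absolute constant $c>0$.*

### Method and credit

The comparison with the Haar square function in [KK] needs both smoothness and cancellation. We instead derive a subgaussian estimate directly from orthogonality and stopping times. A different treatment of subgaussian estimates through almost orthogonality appears in [LPW].

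Section 4 adapts ideas from online learning. It uses Littlestone's prediction rule [L] and the device of guessing the times of its mistakes [BPS]. It also uses chaining with fractional covers, introduced by Alon et al. [A+] to bound sequential Rademacher complexity by $C\sqrt{dT}$; see also [BDR]. We prove the weighted version that we need.

The good-$\lambda$ step follows [CWW, GHS]. Using partial-sum projections in place of smoothness is in the spirit of [G, W]. The reproduction of martingales inside a complete system goes back to Olevskii [O].

## 2. Consequences of localization

In Sections 2–5, $\Phi$ satisfies the hypotheses of Theorem A, and constants depend only on $K$ and $\delta$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator on the circle, so that $\|\mathcal Mg\|_r\le Cr'\|g\|_r$ for $1<r<\infty$.

The definition of $\xi_j$ gives
$$\sum_{\nu_j=m}\xi_j\le C,\qquad \frac1{|I_j|}\int\xi_j|g|\le C\inf_{I_j}\mathcal Mg.\tag{6}$$
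For every dyadic interval $J$,
$$\sum_{I_j\subset J}\int_{J^c}\xi_j+\sum_{|I_j|\le|J|,\ I_j\not\subset J}\int_J\xi_j\le C|J|.\tag{7}$$
Indeed, in either sum the terms with $|I_j|=2^{-k}|J|$ contribute at most $C2^{-k}|J|\sum_{i=1}^{2^k}i^{-\delta}\le C2^{-k\delta}|J|$.

Also $\min(\xi_j(x),\xi_j(y))\le C(2^{\nu_j}\operatorname{dist}(x,y))^{-1-\delta}$. Together with (6), this gives
$$\sum_{\nu_j\ge m}|\phi_j(x)\phi_j(y)|\le C2^{-m\delta}\operatorname{dist}(x,y)^{-1-\delta}.\tag{8}$$

For a finitely supported sequence $a$, put
$$w_j=a_j^2|I_j|^{-1}\xi_j,\qquad W=\sum_jw_j.$$
Then
$$|a_j\phi_j|\le K\sqrt{w_j\xi_j},\qquad\int_{I_j}w_j=a_j^2,\qquad\int W\le C\|a\|_2^2.\tag{9}$$

The following lemma is the only place in the proof of Theorem A where (a) or (b) is used.

**Lemma 1.** *Let $\mathcal J$ be a family of disjoint dyadic intervals with union $\Omega$, and put $F_J=\sum_{|I_j|>|J|}a_j\phi_j$. Then*
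$$\sum_{J\in\mathcal J}|J|\,\|F_J\|_{L^\infty(J)}\le C|\Omega|^{1/2}\|a\|_2 .$$

*Proof.* Let $g=\sum_ja_j\phi_j$, so that $\|g\|_2=\|a\|_2$.

*Case (a).* By (8), the series $\sum_j\phi_j(x)\phi_j(y)$ converges uniformly away from the diagonal. By Parseval's identity, its integral over $A\times B$ vanishes whenever $A$ and $B$ are intervals at positive distance. Hence its sum is zero almost everywhere.

The kernel $k_m(x,y)=\sum_{\nu_j<m}\phi_j(x)\phi_j(y)$ therefore obeys the bound in (8) almost everywhere. By (2) and (6), it is also bounded by $C2^m$. Thus
$$|k_m(x,y)|\le C2^m(1+2^m\operatorname{dist}(x,y))^{-1-\delta}\quad\text{a.e.}$$
For $J\in\mathcal D_m$ we have $F_J=\int k_m(\cdot,y)g(y)\,dy$, so $\|F_J\|_{L^\infty(J)}\le C\inf_J\mathcal Mg$. The sum is at most $C\int_\Omega\mathcal Mg\le C|\Omega|^{1/2}\|a\|_2$.

*Case (b).* By splitting $a$ into two parts, it suffices to treat two situations.

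Suppose first that every $I_j$ with $a_j\ne0$ lies in some $L_j\in\mathcal J$. If $J\in\mathcal J$ and $|I_j|>|J|$, then $J\subset L_j^c$ and $w_j\xi_j$ is constant on $J$. By (9), Cauchy–Schwarz and (7), the sum is at most
$$K\sum_j\int_{L_j^c}\sqrt{w_j\xi_j}\le C\|a\|_2|\Omega|^{1/2}.$$

Suppose next that no $I_j$ with $a_j\neq0$ lies in a member of $\mathcal J$. For $J\in\mathcal J\cap\mathcal D_m$,
$$|J|\,\|F_J\|_{L^\infty(J)}\le|J|\operatorname{osc}_JF_J+\int_J|g-F_J|+\int_J|g|.$$
By (b), Cauchy–Schwarz and (6), at every point of $J$ we have
$$\operatorname{osc}_JF_J\le\sum_{\nu_j<m}\omega_{m-\nu_j}\sqrt{w_j\xi_j}\le CW^{1/2}.$$
Every term of $g-F_J$ has $|I_j|\le|J|$ and $I_j\not\subset J$. So (9) and (7) give $\int_J|g-F_J|\le C|J|^{1/2}(\int_JW)^{1/2}$. Sum over $J$, and use Cauchy–Schwarz and (9). ∎

## 3. A subgaussian estimate

Fix $a$ with finite support $S$, and fix $N>\max_{j\in S}\nu_j$. Let $\mathcal F_l$ be the $\sigma$-algebra generated by $\mathcal D_l$. Stopping times refer to this filtration and are at most $N$. We write $\mathbb P_R$ and $\mathbb E_R$ for normalized measure and average on an interval $R$.

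For $\lambda\in\mathbb R^S$ and $0\le m\le l$, define
$$D^\lambda(m,l)(x)=\Big\|\sum_{m\le\nu_j<l}\lambda_ja_j\phi_j\Big\|_{L^\infty(J_l(x))},\qquad Q^\lambda(m,l)=\sum_{m\le\nu_j<l}\lambda_j^2w_j .$$
Both $D^\lambda(m,l)$ and $Q^\lambda(m,l+1)$ are $\mathcal F_l$-measurable. For $m\le k\le l$,
$$D^\lambda(m,l)\le D^\lambda(m,k)+D^\lambda(k,l),\qquad D^\lambda(l,l+1)\le C_0\,Q^\lambda(l,l+1)^{1/2}.\tag{10}$$
The first inequality holds because $J_l(x)\subset J_k(x)$. The second follows from (9) and (6). We take $C_0$ large enough for the next lemma as well.

**Lemma 2.** *If $R\in\mathcal D_m$ and $\tau\ge m$ is a stopping time on $R$, then*
$$\mathbb E_RD^\lambda(m,\tau)\le C_0\big(\mathbb E_RQ^\lambda(m,\tau)\big)^{1/2}.$$

*Proof.* Absorb $\lambda$ into $a$, drop the superscript, and discard the indices with $\nu_j<m$. The intervals $J_{\tau(x)}(x)$ form a partition $\mathcal J$ of $R$.

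Let $\mathcal T$ be the set of $j$ such that $I_j\subset R$ and $\tau>\nu_j$ on $I_j$. By (9), $\sum_{j\in\mathcal T}a_j^2\le\int_RQ(m,\tau)$. By Lemma 1, these indices contribute at most $C|R|^{1/2}(\int_RQ(m,\tau))^{1/2}$ to $\int_RD(m,\tau)$.

The other indices contribute at most
$$K\sum_{j\notin\mathcal T}\int_{R\cap\{\tau>\nu_j\}}\sqrt{w_j\xi_j}\le K\Big(\int_RQ(m,\tau)\Big)^{1/2}\Big(\sum_{j\notin\mathcal T}\int_{R\cap\{\tau>\nu_j\}}\xi_j\Big)^{1/2}.$$
If $j\notin\mathcal T$, then either $I_j\not\subset R$, or $I_j\subset L$ for some $L\in\mathcal J$. In the second case $\{\tau>\nu_j\}$ is disjoint from $L$. Applying (7) to $R$ and to each $L\in\mathcal J$ bounds the last sum by $C|R|$. ∎

We need to let the multiplier change a few times. A **rule with $r$ switches** on $R\in\mathcal D_m$ is a sequence of $\mathcal F_l$-measurable maps $\lambda^l:R\to\mathbb R^S$, $m\le l\le N$, such that at each point $\lambda^l\ne\lambda^{l-1}$ for at most $r$ values of $l$. Its **output** is $\lambda_j(x)=\lambda_j^{\nu_j}(x)$ for $\nu_j\ge m$. For an output, $D^\lambda$ and $Q^\lambda$ at $x$ are computed with the vector $\lambda(x)$.

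**Lemma 3.** *Put $c_0=1/(6C_0)$. Let $\lambda$ be the output of a rule with $r$ switches on $R\in\mathcal D_m$, and let $\tau\ge m$ be a stopping time. For every $\theta>0$,*
$$\mathbb E_R\exp\big(c_0\theta D^\lambda(m,\tau)-2\theta^2Q^\lambda(m,\tau)\big)\le e^{2(r+1)}.$$

*Proof.* By homogeneity, take $\theta=1$. Suppose first that $\lambda$ is a constant vector, and drop the superscript.

Put $\rho_0=m$. If $\rho_i<\tau$, let $\rho_{i+1}$ be the first $l>\rho_i$ such that
$$D(\rho_i,l)>5C_0,\quad\text{or}\quad Q(\rho_i,l)>1,\quad\text{or}\quad l=\tau.$$
If $\rho_i=\tau$, put $\rho_{i+1}=\tau$ and call block $i$ empty. Write $D_i=D(\rho_i,\rho_{i+1})$ and $Q_i=Q(\rho_i,\rho_{i+1})$.

Call block $i$ *heavy* if $Q_i>1$, and *bad* if $Q_i\le1$ and $D_i>5C_0$. There are at most $Q(m,\tau)$ heavy blocks. At most one nonempty block is neither heavy nor bad. By (10),
$$D_i\le5C_0+C_0Q_i^{1/2}\le6C_0\max(1,Q_i).$$
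If $b$ is the number of bad blocks, it follows that
$$c_0D(m,\tau)\le1+b+Q(m,\tau).\tag{11}$$

Let $\rho'$ be the first $l\ge\rho_i$ such that $l=\rho_{i+1}$ or $Q(\rho_i,l+1)>1$. This is a stopping time with $Q(\rho_i,\rho')\le1$, and $\rho'=\rho_{i+1}$ when block $i$ is bad. Apply Lemma 2 on each atom of $\mathcal F_{\rho_i}$. By Markov's inequality, block $i$ is bad with conditional probability at most $1/5$.

Let $Y_i=e$ if block $i$ is bad, $Y_i=1$ if it is empty, and $Y_i=e^{-1}$ otherwise. Then $Y_i$ is $\mathcal F_{\rho_{i+1}}$-measurable. Since $e/5+1/e<1$, we have $\mathbb E(Y_i\mid\mathcal F_{\rho_i})\le1$. Hence
$$\mathbb E_R\,e^{\,b-Q(m,\tau)-1}\le\mathbb E_R\prod_iY_i\le1.$$
Together with (11), this gives the bound $e^2$.

For a general rule, put $\sigma_0=m$. Let $\sigma_i$ be the time of the $i$th switch if it occurs before $\tau$, and let $\sigma_i=\tau$ otherwise. Thus $\sigma_{r+1}=\tau$. By (10), the exponential is at most the product of the corresponding exponentials for the ranges $[\sigma_i,\sigma_{i+1})$, $0\le i\le r$.

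The $i$th factor is $\mathcal F_{\sigma_{i+1}}$-measurable. Its multiplier $\lambda^{\sigma_i}$ is constant on each atom of $\mathcal F_{\sigma_i}$, so its conditional expectation given $\mathcal F_{\sigma_i}$ is at most $e^2$. Successive conditioning finishes the proof. ∎

## 4. Chaining

Replace $\mathcal G$ by $\{G\cap S:G\in\mathcal G\}$, which does not increase its dimension. Put $D^*=\max_{G\in\mathcal G}D^{\mathbf 1_G}$ and $Q=Q^{\mathbf 1_S}$. Both inequalities in (10) hold for the pair $D^*,Q$.

**Proposition 4.** *Let $R\in\mathcal D_m$, and let $\tau\ge m$ be a stopping time with $Q(m,\tau)\le1$ on $R$. For every $u\ge0$,*
$$\mathbb P_R\big(D^*(m,\tau)>C_1\sqrt{d+u}\big)\le e^{-u}.$$

*Proof.* **Step 1: predictions.** For $\mathcal V\subset\mathcal G$, define
$$H(\mathcal V)=\big\{j:\operatorname{Ldim}\{G\in\mathcal V:j\in G\}=\operatorname{Ldim}\mathcal V\big\}.$$
Let $\mathcal V^j$ consist of the members of $\mathcal V$ that disagree with $H(\mathcal V)$ at $j$. For nonempty $\mathcal V$,
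$$\operatorname{Ldim}\mathcal V^j<\operatorname{Ldim}\mathcal V.\tag{12}$$
If $j\notin H(\mathcal V)$, this follows from the definition of $H$. If $j\in H(\mathcal V)$, it holds because the two halves of the split at $j$ cannot both have the dimension of $\mathcal V$.

**Step 2: a family of rules.** Fix an ordering of the indices $j\in S$ with $\nu_j\ge m$ in which $\nu_j$ is nondecreasing. For $x\in R$, lay out consecutive half-open time intervals $T_j(x)$ in this order, starting at $0$, with lengths $w_j(x)>0$. The endpoints of $T_j$ are $\mathcal F_{\nu_j}$-measurable. The intervals with $\nu_j<\tau(x)$ fill $[0,q)$, where $q=Q(m,\tau)(x)\le1$. Write $j(t)=j$ for $t\in T_j$.

Let $U\subset[0,1)$ have at most $d$ points. Run a state $\mathcal V_t$ that starts as $\mathcal G$. At each $t\in U$ for which $j(t)$ is defined, replace the current state $\mathcal V$ by $\mathcal V^{j(t)}$. Put
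$$\lambda^U_j(x)=\frac1{w_j(x)}\int_{T_j(x)}\mathbf 1_{H(\mathcal V_t)}(j)\,dt\in[0,1].$$

For fixed $U$, this is the output of a rule with $2d$ switches. To see this, set $\lambda^l_j=\lambda_j^U$ when $\nu_j=l$. For the other $j$, set $\lambda_j^l=\mathbf 1_{H(\mathcal V)}(j)$, where $\mathcal V$ is the state after all levels up to $l$ have been processed. Then $\lambda^l$ is $\mathcal F_l$-measurable, and $\lambda^l=\lambda^{l-1}$ unless a point of $U$ falls in level $l-1$ or level $l$.

For $k\ge1$, put $\eta_k=2^{-k}/d$ and define a measure $\pi_k$ on the sets $U$ as follows. The empty set has mass $1$. On the $i$-point sets $\{t_1<\dots<t_i\}$, $\pi_k$ is $\eta_k^{-i}$ times Lebesgue measure. Its total mass is
$$\sum_{i=0}^d\frac{(2^kd)^i}{i!}\le e^{(k+1)d}.$$
Let $\pi_0$ be the unit mass at an extra symbol $\circ$, and put $\lambda^\circ=0$.

**Step 3: approximation.** We claim that for each $x\in R$, $G\in\mathcal G$ and $k\ge0$ there is a probability measure $\mu_k\le\pi_k$ concentrated on those $U$ for which
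$$\sum_{m\le\nu_j<\tau(x)}w_j(x)\,|\lambda_j^U(x)-\mathbf 1_G(j)|\le2^{1-k}.\tag{13}$$

For $k=0$, take $\mu_0=\pi_0$. For $k\ge1$, generate $U=\{t_1,t_2,\dots\}$ at random, starting from $t_0=0$ and the state $\mathcal G$. Given $t_i$ and the current state $\mathcal V$, let $E$ be the set of $t\in(t_i,q)$ such that $H(\mathcal V)$ and $G$ disagree at $j(t)$. If $|E|\le\eta_k$, stop. Otherwise choose $t_{i+1}$ uniformly from the leftmost part of $E$ of measure $\eta_k$, and update the state at that time.

The set $G$ always remains in the state. By (12), at most $d$ points are chosen. The law $\mu_k$ of $U$ has density $\eta_k^{-i}$ or $0$ on the $i$-point sets, so $\mu_k\le\pi_k$.

The left side of (13) is the measure of the set of times in $[0,q)$ at which the prediction is wrong. Each of the at most $d+1$ gaps determined by $U$ contributes at most $\eta_k$. This proves the claim.

**Step 4: summation over $k$.** From now on all $D$ and $Q$ refer to the range $(m,\tau)$. For $k\ge1$, put $\theta_k=(2^kk(d+u))^{1/2}$ and
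$$Z_k=\iint\exp\big(c_0\theta_kD^{\lambda^U-\lambda^V}-2\theta_k^2Q^{\lambda^U-\lambda^V}\big)\,d\pi_k(U)\,d\pi_{k-1}(V).$$
The difference $\lambda^U-\lambda^V$ is the output of a rule with $4d$ switches. By Lemma 3 and Fubini's theorem,
$$\mathbb E_RZ_k\le e^{8d+2+(2k+1)d}\le e^{13kd}.$$
By Markov's inequality, outside a set of $\mathbb P_R$-measure at most $\sum_{k\ge1}e^{-k-u}\le e^{-u}$, we have $\ln Z_k\le14k(d+u)$ for all $k$.

Fix $x$ outside this set, and fix $G\in\mathcal G$. Let the $U_k$ be independent with the laws $\mu_k$ of Step 3, and put $\zeta_k=\lambda^{U_k}(x)-\lambda^{U_{k-1}}(x)$. The coordinates of $\zeta_k$ lie in $[-1,1]$, so (13) gives $Q^{\zeta_k}(x)\le6\cdot2^{-k}$. Since $\mu_k\le\pi_k$, Jensen's inequality yields
$$c_0\,\mathbb E\,D^{\zeta_k}(x)\le\frac{\ln Z_k(x)}{\theta_k}+12\cdot2^{-k}\theta_k\le26\big(k2^{-k}(d+u)\big)^{1/2}.$$

The map $\lambda\mapsto D^\lambda(x)$ is a seminorm in the finitely many coordinates with $m\le\nu_j<\tau(x)$. On these coordinates, (13) shows that $\sum_{k\ge1}\zeta_k=\mathbf 1_G$. Therefore
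$$D^{\mathbf 1_G}(x)\le\sum_{k\ge1}\mathbb E\,D^{\zeta_k}(x)\le C_1\sqrt{d+u}.$$
The exceptional set does not depend on $G$, so the proposition follows. ∎

## 5. Proof of Theorem A

For finitely supported $a$, write $\Sigma^*a=\sup_{G\in\mathcal G}|\sum_{j\in G}a_j\phi_j|$.

**Step 1: comparison with the square function.** We show that
$$\|\Sigma^*a\|_p\le C\sqrt{p+d}\,\|W^{1/2}\|_p\qquad(1\le p<\infty).\tag{14}$$
The function $X=\max_{l\le N}D^*(0,l)$ is bounded and dominates $\Sigma^*a$ almost everywhere. Define $\varepsilon$ by $1/\varepsilon=\max(C_0,C_1)\sqrt{d+2p}$, and fix $t>0$.

The set $\{X>t\}$ is a disjoint union of intervals $R\in\mathcal D_m$, where $m$ is the first time at which $D^*(0,m)>t$ on $R$. On such an $R$, let $\tau$ be the first $l\ge m$ such that
$$D^*(m,l)>t,\quad\text{or}\quad Q(m,l+1)>\varepsilon^2t^2,\quad\text{or}\quad l=N.$$
Then $Q(m,\tau)\le\varepsilon^2t^2$.

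At a point of $R$ where $X>3t$ and $W\le\varepsilon^2t^2$, (10) gives $D^*(0,m)\le2t$, and hence $D^*(m,\tau)>t$. Apply Proposition 4 to $a/(\varepsilon t)$ with $u=2p$, and sum over $R$:
$$|\{X>3t\}|\le e^{-2p}|\{X>t\}|+|\{W^{1/2}>\varepsilon t\}|.$$
Integrate against $pt^{p-1}dt$. Since $3^pe^{-2p}\le1/2$, we obtain $\|X\|_p\le6\varepsilon^{-1}\|W^{1/2}\|_p$. This proves (14).

In Steps 2 and 3, fix a finite set of indices. Let $a_j=\langle f,\phi_j\rangle$ on this set and $a_j=0$ elsewhere. All bounds will be independent of the set.

**Step 2: the range $p\ge3$.** For every dyadic $J$,
$$\sum_{I_j\subset J}a_j^2\le C|J|\inf_J\mathcal M(f^2).\tag{15}$$
For the part $f\mathbf 1_{3J}$ this follows from Bessel's inequality. For the remaining part, (2) gives
$$|\langle f\mathbf 1_{(3J)^c},\phi_j\rangle|\le C|I_j|^{1/2}(|I_j|/|J|)^\delta\inf_J\mathcal Mf\qquad(I_j\subset J),$$
and we sum the squares.

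Let $g\ge0$. Use (6), and then (15) on the maximal dyadic subintervals of $\{\mathcal Mg>t\}$:
$$\int Wg\le C\sum_ja_j^2\inf_{I_j}\mathcal Mg\le C\int_0^\infty\sum_{I_j\subset\{\mathcal Mg>t\}}a_j^2\,dt\le C\int\mathcal M(f^2)\,\mathcal Mg.$$
Since $p/2\ge3/2$, the last integral is at most $Cp\|f\|_p^2\|g\|_{(p/2)'}$. Thus $\|W^{1/2}\|_p\le C\sqrt p\,\|f\|_p$, and (14) gives (3).

**Step 3: the endpoint and the range $1<p<3$.** Fix $t>0$ and put $s=t/\sqrt d$. We may assume $s>\|f\|_1$, since otherwise (4) is trivial.

Let $\mathcal J$ be the family of maximal dyadic intervals on which the average of $|f|$ exceeds $s$, and let $\Omega$ be their union. Then $|\Omega|\le\|f\|_1/s$, $\int_J|f|\le2s|J|$ for $J\in\mathcal J$, and $|f|\le s$ almost everywhere off $\Omega$. On the fixed index set, write $a=a'+a''+a'''$, where
$$a_j'=\langle f\mathbf 1_{\Omega^c},\phi_j\rangle,\qquad a_j''=\sum_{\substack{J\in\mathcal J\\|J|<|I_j|}}\langle f\mathbf 1_J,\phi_j\rangle,\qquad a_j'''=\sum_{\substack{J\in\mathcal J\\|J|\ge|I_j|}}\langle f\mathbf 1_J,\phi_j\rangle.$$

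Bessel's inequality gives $\|a'\|_2^2\le s\|f\|_1$. By Lemma 1,
$$\|a''\|_2^2=\sum_{J\in\mathcal J}\int_Jf\sum_{|I_j|>|J|}a_j''\phi_j\le Cs|\Omega|^{1/2}\|a''\|_2,$$
so $\|a''\|_2^2\le Cs\|f\|_1$. Now (14) with $p=2$, together with (9), gives
$$|\{\Sigma^*(a'+a'')>t/2\}|\le Cd\,s\|f\|_1/t^2=C\sqrt d\,\|f\|_1/t.$$

The set $\Omega^*=\bigcup_{J\in\mathcal J}3J$ has measure at most $3\sqrt d\,\|f\|_1/t$. By (8),
$$\int_{(\Omega^*)^c}\Sigma^*a'''\le\sum_{J\in\mathcal J}\int_J|f(y)|\int_{(3J)^c}\sum_{|I_j|\le|J|}|\phi_j(x)\phi_j(y)|\,dx\,dy\le C\|f\|_1.$$
This proves (4). Marcinkiewicz interpolation between (4) and the $L^4$ bound gives the constant $Cp'\sqrt d$ for $1<p<3$, which completes (3).

**Step 4: infinite sets.** For bounded $f$, the sums $P_{G\cap[1,n]}f$ converge in $L^2$ and are bounded in every $L^q$, $q<\infty$. They therefore converge in every $L^p$, $p<\infty$.

By density and the uniform bounds, they converge in $L^p$ for $f\in L^p$, $1<p<\infty$, and in measure for $f\in L^1$. This defines $P_Gf$. Fatou's lemma gives (3) and (4) for finite subfamilies of $\mathcal G$, and monotone convergence gives them for $\mathcal G$.

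**Step 5: multipliers.** Write
$$\lambda_{ij}=\int_0^1\big(\mathbf 1_{\{\lambda_{ij}>s\}}-\mathbf 1_{\{\lambda_{ij}<-s\}}\big)\,ds.$$
For each $s$, the two resulting families of index sets have at most $n$ members each. So (5) follows from (3) and Minkowski's inequality. ∎

*Proof of the Corollary.* Suppose $\sum c_k^2\log(k+1)<\infty$. Then $\sum_s\|\sum_{k>2^s}c_kh_k\|_2^2<\infty$, so the partial sums of order $2^s$ converge almost everywhere. By (5),
$$\sum_s\Big\|\max_{2^s<l\le2^{s+1}}\Big|\sum_{2^s<k\le l}c_kh_k\Big|\Big\|_2^2\le C\sum_kc_k^2\log(k+1)<\infty.$$
Hence the full sequence of partial sums converges almost everywhere. ∎

## 6. Proof of Theorem B

Let $\Gamma=\sup_B\|P^*_{\mathcal G[B]}\|_{L^p\to L^p}$. Theorem A gives the upper bound for $\Gamma$.

**Reduction to martingales.** Let $\epsilon_1,\dots,\epsilon_T$ be independent symmetric signs. Let the real number $v_t$ and the label $i_t\in\mathbb N\cup\{*\}$ be functions of $\epsilon_1,\dots,\epsilon_{t-1}$. With $f_0$ constant, put
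$$\Delta_t=v_t\epsilon_t,\qquad f=f_0+\sum_t\Delta_t,\qquad Y_G=\sum_t\mathbf 1_{\{i_t\in G\}}\Delta_t.$$
We claim that
$$\Big\|\sup_{G\in\mathcal G}|Y_G|\Big\|_p\le\Gamma\|f\|_p.\tag{16}$$

Realize $\epsilon_t$ on the event $\{i_t=i\}$ as a Rademacher function $r_{k(t,i)}$. The finitely many numbers $k(t,i)$ are chosen one at a time, in order of increasing $t$, each larger than all earlier ones. The resulting signs are independent and symmetric.

By completeness and Step 4 above, the $\Phi$-series of a bounded function converges to that function in $L^p$. Moreover, each fixed coefficient of $\mathbf 1_{\{i_t=i\}}v_tr_k$ tends to $0$ as $k\to\infty$. So we can approximate first $f_0$, and then each $\mathbf 1_{\{i_t=i\}}\Delta_t$, arbitrarily well in $L^p$ by a polynomial that uses only new indices. For $i\in\mathbb N$, let $B_i$ collect the indices used for the label $i$. Letting the errors tend to zero proves (16).

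Unfolding the definition of $\operatorname{Ldim}\mathcal G\ge d$ gives indices $i(\sigma_1,\dots,\sigma_{t-1})$, $1\le t\le d$, with the following property. For every $\sigma\in\{\pm1\}^d$, some $G\in\mathcal G$ contains $i(\sigma_1,\dots,\sigma_{t-1})$ exactly for those $t$ with $\sigma_t=1$. We call these the *tree labels*. If $d$ consecutive steps with $v_t\ge0$ carry the tree labels, then at every point their contribution to some $Y_G$ equals $\sum\Delta_t^+$.

**The case $p\ge2$.** Take the walk from $0$ with steps $\pm1/2$, stopped at $\pm1$, and run it for $2L$ steps, where $L=\lceil p\rceil$. Give every step that starts at $-1/2$ one fixed label belonging to some $G\in\mathcal G$. Label the other steps $*$.

We have $|f|\le1$. With probability $4^{-L}$ the walk alternates between $0$ and $-1/2$, and then $Y_G=L/2$. So (16) gives $\Gamma\ge p/16$, which suffices when $d<16p$.

If $d\ge16p$, put $m=\lceil\sqrt{d/p}\,\rceil$. Take the walk $(f_t)$ from $0$ with steps $\pm1/m$, stopped at $\pm1$, and run it for $d$ steps with the tree labels. The process $\cos(\pi f_t/2)/\cos^t(\pi/(2m))$ is a martingale. Hence
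$$\mathbb P(|f_d|<1)\ge\cos^d(\pi/(2m))\ge e^{-Cp}.$$
On this event, $\sum\Delta_t^+=(d/m+f_d)/2\ge\sqrt{pd}/8$. Thus $\Gamma\ge c\sqrt{pd}$.

**The case $1<p<2$.** Start from $f_0=1$ and run $L=\lceil1/(p-1)\rceil$ rounds of $d+1$ steps. In each of the first $d$ steps of a round, multiply the current value by $1+\epsilon_t/\sqrt d$ and use the tree labels. In the last step, multiply by $1+\epsilon_t$ and use the label $*$.

The total factor $g\ge0$ of one round has $\mathbb Eg=1$ and $\mathbb Eg^2\le2e$. By Hölder's inequality, $\mathbb Eg^p\le(2e)^{p-1}$. Therefore $\|f\|_p^p\le(2e)^2$.

Let $Y^s$ be the vector $(Y_G)_{G\in\mathcal G}$ after $s$ rounds, with the supremum norm. Let $A_s$ be the event that the last signs of rounds $1,\dots,s-1$ are all $+1$. Put $z_s=\mathbb E(\|Y^s\|\mathbf 1_{A_s})$ and $z_0=0$.

The increment $Y^s-Y^{s-1}$ vanishes off $A_s$. Each tree-labelled step has $\mathbb E\Delta_t^+=1/(2\sqrt d)$, so $\mathbb E\|Y^s-Y^{s-1}\|\ge\sqrt d/2$. For every $s$, the last sign of round $s$ is independent of $(Y^s,\mathbf 1_{A_s})$. The triangle inequality therefore gives
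$$z_s+z_{s-1}/2\ge\sqrt d/2,\qquad\text{and hence}\qquad\sum_{s=1}^Lz_s\ge L\sqrt d/3.$$
On $A_s\setminus A_{s+1}$ we have $Y^L=Y^s$. Thus $\mathbb E\|Y^L\|\ge\frac12\sum_sz_s\ge L\sqrt d/6$, and (16) gives $\Gamma\ge cp'\sqrt d$.

Finally, if $\mathcal G$ is a chain of $n$ distinct sets, then every $\mathcal G[B]$ is a chain of at most $n$ sets. Together with (5), this gives the last assertion of Theorem B. ∎

## 7. Proof of Theorem C

Put $\omega_r=\omega(2^{-r})\in(0,1]$, so that $\sum_r\omega_r^2=\infty$.

Daubechies [D] constructed a compactly supported real $C^1$ function $\psi$ of mean zero whose dyadic dilates and translates are orthonormal. After an integer translation, its support lies in $[0,2^b]$ for some integer $b\ge0$. For a dyadic interval $I$ with left endpoint $x_I$, put $e_I(x)=2^{b/2}\psi(2^b(x-x_I)/|I|)$. These functions are orthogonal, have mean zero, vanish outside $I$, and satisfy
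$$\|e_I\|_2^2=|I|,\qquad|e_I|\le C_2,\qquad|e_I'|\le C_2/|I|.$$

We show how to imitate an arbitrary finite orthonormal system. Let $M$ be a power of $2$, and let $(u_{kl})_{k\le n,\,l\le M}$ satisfy $M^{-1}\sum_lu_{kl}u_{k'l}=\delta_{kk'}$. Put $A=\max|u_{kl}|\ge1$.

Choose disjoint finite sets $R_1,\dots,R_n$ of integers greater than $\log_2M$ such that
$$s_k^2:=\sum_{r\in R_k}\omega_r^2\ge A^2.$$
Take $N$ larger than all their elements, and put $\mathcal E_k=\bigcup_{r\in R_k}\mathcal D_{N-r}$.

Number the intervals of $\mathcal D_N$ from left to right. Let $V_l$ be the sum of the $e_J$ over those $J\in\mathcal D_N$ whose number is $l$ modulo $M$, and put $U_k=\sum_lu_{kl}V_l$. For dyadic $I$ with $|I|\ge M2^{-N}$,
$$\int_IU_kU_{k'}=\delta_{kk'}|I|.\tag{17}$$

**Step 1: bounded correction terms.** Fix $k$, and let $I,I'$ range over $\mathcal E_k$. Define $\beta_I$ from larger to smaller intervals. For $I\in\mathcal D_{N-r}$, put $F_I=\sum_{I'\supsetneq I}\beta_{I'}e_{I'}$ and
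$$\beta_I=\begin{cases}\omega_r/s_k&\text{if }\sup_I|F_I|\le C_2+2,\\0&\text{otherwise.}\end{cases}$$
Then $\sum_I\beta_I^2\mathbf 1_I\le1$.

The derivative bound gives $\operatorname{osc}_IF_I\le C_2$. So $\beta_I=0$ forces $|F_I|>2$ on $I$. On a fixed level, the restrictions $F_I|_I$ are restrictions of a single function of $L^2$ norm at most $1$. The intervals of that level with $\beta_I=0$ therefore have total length at most $1/4$. Hence
$$3/4\le\sum_I\beta_I^2|I|\le1.\tag{18}$$

At any point, consideration of the last nonzero term shows that every partial sum of $\sum\beta_Ie_I$, taken level by level, is bounded by $2C_2+2$. Therefore $|\sum_{I'\subsetneq I}\beta_{I'}e_{I'}|\le4C_2+4$.

**Step 2: the system.** For $I\in\mathcal E_k$, define
$$E_I=\mathbf 1_IU_k-\sum_{I'\in\mathcal E_k,\ I'\subsetneq I}\beta_{I'}e_{I'},\qquad\gamma_I=\frac{\beta_I|I|}{\|E_I\|_2^2},\qquad g_I=e_I+\gamma_IE_I.$$
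Note that $\mathbf 1_IU_k$ is a linear combination of the $e_J$ with $J\in\mathcal D_N$. Thus $|I|\le\|E_I\|_2^2\le2|I|$. It follows that $\beta_I/2\le\gamma_I\le\beta_I$ and $|I|\le\|g_I\|_2^2\le3|I|$. Each $g_I$ has mean zero and vanishes outside $I$.

For $I'\subsetneq I$ in $\mathcal E_k$,
$$\langle g_I,g_{I'}\rangle=\gamma_I\big(-\beta_{I'}|I'|+\gamma_{I'}\|E_{I'}\|_2^2\big)=0.$$
Functions belonging to different $k$ are orthogonal by (17). So the functions $\phi_I=g_I/\|g_I\|_2$ are orthonormal.

If $I\in\mathcal D_{N-r}$, then $\gamma_I\le\omega_r/A$, $|E_I|\le CA$ and $|E_I'|\le CA2^r/|I|$. Hence $|g_I|\le C$. For $|x-y|=s|I|$, concavity and monotonicity of $\omega$ give
$$|g_I(x)-g_I(y)|\le C\min(1,s)+C\omega_r\min(1,2^rs)\le C\omega(s).$$
So the $\phi_I$ have the required size and regularity, with constants independent of the matrix.

**Step 3: recovering the matrix.** By (18), $\kappa_k=\sum_{I\in\mathcal E_k}\beta_I\gamma_I|I|\ge3/8$. The polynomials $h_k=\kappa_k^{-1}\sum_{I\in\mathcal E_k}\beta_Ig_I$ are non-overlapping, and
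$$\|h_k\|_2\le5,\qquad\langle h_k,V_l\rangle=u_{kl}/M.$$
The $V_l$ live on disjoint sets and $\|V_l\|_2^2=1/M$. Applying Cauchy–Schwarz on each of these sets gives, for every array $(c_{ik})$,
$$\Big\|\max_i\Big|\sum_kc_{ik}h_k\Big|\Big\|_2^2\ge\frac1M\sum_{l=1}^M\max_i\Big|\sum_kc_{ik}u_{kl}\Big|^2.\tag{19}$$

**Step 4: two choices of matrix.** First let $M=n$ be a power of $2$, let $(u_{kl})$ be a Hadamard matrix, and take $c_{ik}=u_{ki}$. The right side of (19) equals $n^2$, while $\|\sum_kh_k\|_2\le5\sqrt n$. Any system containing these $\phi_I$ therefore has $\mathcal A_n^2\ge\sqrt n/5$.

Second, Menshov's theorem (see [KS], or [KK, Theorem B]) gives, for every $n$, orthonormal functions $u_1,\dots,u_n$ on $[0,1)$ with
$$\Big\|\max_{i\le n}\Big|n^{-1/2}\sum_{k\le i}u_k\Big|\Big\|_2\ge c\log n.$$
After approximation and Gram–Schmidt orthonormalization, and with a smaller $c$, we may assume they are step functions on $M$ equal dyadic intervals. Use their values as the matrix, and take $c_{ik}=n^{-1/2}\mathbf 1_{\{k\le i\}}$ in (19). Since $\|n^{-1/2}\sum_kh_k\|_2\le5$, this gives $\mathcal A^2_{n,\rm mon}\ge(c/5)\log n$.

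Carry out these countably many constructions one after another. Each time, take $N$ so large that all levels used are finer than those used before. The union is a single localized orthonormal system with the stated regularity. Since $\mathcal A_n^2$ is nondecreasing in $n$, both lower bounds hold for all $n$. ∎
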